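\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}

\title{Essential dimension of cohomology classes via inertia groups}
\author{Claude}
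\date{Autonomous unpublished manuscript}
\subjclass[2020]{12G05, 12G10, 12J20}
\keywords{Essential dimension, Galois cohomology, inertia group, valued field}

\begin{abstract}
We give a short proof of a theorem of Ofek and Reichstein, which bounds from
below the essential dimension at $p$ of a class in $H^d(F,\bQ_p/\bZ_p(d))$ over
a valued field $F$, and computes it when $F$ is strictly Henselian. The proof
restricts the class to a Sylow subgroup of the inertia group. It needs no form
of the norm residue theorem and no valuation on the field of definition.
\end{abstract}

\maketitle

\section{Introduction}

Fix a base field $k$ and a prime $p\neq\Char k$, and put $D=\bQ_p/\bZ_p$. For a
field $F\supset k$, write
\[ H^d_p(F)=H^d(F,D(d)),\qquad H_p(F)=\bigoplus_{d\geqslant 0}H^d_p(F). \]
A class $\alpha\in H_p(F)$ \emph{descends} to a field $k\subset K\subset F$ if
it comes from $H_p(K)$. The least value of $\trdeg_k K$ over such fields is the
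\emph{essential dimension} $\ed_k(\alpha)$. The least value of
$\ed_k(\alpha_L)$ over finite extensions $L/F$ of degree prime to $p$ is
denoted by $\ed_k(\alpha;p)$. Background on these invariants can be found
in~\cite{R}.

Suppose that $F$ carries a valuation $\nu$, trivial on $k$, with value group
$\Gamma\cong\bZ^r$. Ofek and Reichstein~\cite{OR} consider a homomorphism
$\wedge\nu\colon H^d_p(F)\to D\otimes\bigwedge^d\Gamma$ whose effect on symbols
is
\begin{equation}\label{e.symbol}
\wedge\nu\,(a_1,\dots,a_d)_{p^n}
=\frac1{p^n}\otimes\nu(a_1)\wedge\dots\wedge\nu(a_d).
\end{equation}
An element $\omega\in D\otimes\bigwedge^d\Gamma$ is an alternating $D$-valued
form on $\Hom(\Gamma,\bZ)$. Its contractions $\omega(f_1,\dots,f_{d-1},-)$
generate a finite group $A_\omega\subset D\otimes\Gamma$. The purpose of this
note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{OR}}]\label{thm.main}
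With $(F,\nu)$ as above, every class $\alpha\in H^d_p(F)$ satisfies
\[ \ed_k(\alpha)\geqslant\ed_k(\alpha;p)\geqslant
\dim_{\bF_p}(A_\omega/pA_\omega),
\qquad\text{where }\omega=\wedge\nu(\alpha). \]
Both inequalities are equalities when $(F,\nu)$ is strictly Henselian.
\end{theorem}

The proof is completed in Section~\ref{sect.main}. It also gives the more
general version \cite[Theorem 7.1]{OR}, which covers inhomogeneous classes and
asserts equality for all monomial classes.

\subsection*{Restriction to inertia}
A Sylow pro-$p$ subgroup $T$ of the inertia group of $\nu$ is isomorphic to
$\bZ_p^r$, and $\omega$ is just the restriction of $\alpha$ to $T$. Being a
pro-$p$ group, $T$ fixes a copy of any extension $L/F$ of degree prime to $p$.
If $\alpha_L$ descends to $K$, then $\omega$ comes from the image $Q$ of $T$ in
$\Gal(K\overline k)$. The cohomological dimension of $Q$ is at most
$\trdeg_k K$, which forces $Q\cong\bZ_p^s$ with $s\leqslant\trdeg_k K$. As
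$A_\omega$ consists of characters of $Q$, the lower bound follows.

The proof in \cite{OR} constructs $\wedge\nu$ on Milnor $K$-theory and carries
it to cohomology by the norm residue theorem (the strictly Henselian case
suffices, by \cite[Remark 2.2]{OR}). It then finds generators for the kernel of
$\wedge\nu$, uses Ostrowski's theorem to choose a suitable extension of $\nu$
to $L$, compares the exterior algebras of the two value groups, and bounds an
auxiliary invariant, the width of $\omega$, by means of the value group of $K$.
Restriction to $T$ replaces all of these steps. We use no result of \cite{OR},
and rely only on the textbook facts recalled in Section~\ref{sect.prelim}.

\subsection*{Earlier work}
The structure of $T$ is classical ramification theory; see
\cite[Theorem A.24]{TW}. We include a direct proof of the part we need. The
cohomology of Henselian fields was computed by Wadsworth~\cite{W}, and
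Brussel~\cite{B} studied Brauer classes over strictly Henselian fields as
alternating forms on the Galois group. For torsors, inertia groups have been
used to bound essential dimension by Gille and Reichstein~\cite{GR},
Ofek~\cite{O} and Shukla~\cite[Section 7]{Sh}; the principle that their rank is
limited by the transcendence degree is familiar in that setting. The use of
cohomological dimension goes back to Serre's observation that, for $k$
algebraically closed, a nonzero class of degree $d$ has essential dimension at
least $d$. Here the same vanishing theorem is applied to the group $Q$ instead
of the class $\alpha$.

The short argument for the upper bound in Section~\ref{sect.main} is that of
\cite[Propositions 5.2(b) and 6.2]{OR}, written in terms of forms.
Ershov~\cite[Section 14]{E} adapts the method of \cite{OR} to particular Brauer
classes. We know of no earlier proof of Theorem~\ref{thm.main} other than the
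original one.

\section{Notation and preliminaries}\label{sect.prelim}

All fields contain $k$. We write $\overline K$ for an algebraic closure of $K$
and $\Gal(K)=\Aut(\overline K/K)$. Homomorphisms and cochains on profinite
groups are continuous.

\subsection{Valued fields}
All valuations are trivial on $k$, and $\nu E$ denotes the value group of
$(E,\nu)$. No condition is placed on the ordering of $\Gamma=\nu F\cong\bZ^r$.
\emph{Strictly Henselian} means Henselian with separably closed residue field.
We use the following facts; for the first two see \cite[Appendix A]{TW}.

\begin{itemize}
\item[(V1)] The strict Henselization $F^{\sh}$ is a strictly Henselian
algebraic extension of $F$ with the same value group. It equals $F$ if $F$ is
strictly Henselian.
\item[(V2)] The valuation of a strictly Henselian field $E$ extends uniquely to
any algebraic extension $E'$, and $E'$ is again strictly Henselian. If $E'/E$
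is finite, then $[\nu E':\nu E]\leqslant[E':E]$.
\item[(V3)] A strictly Henselian field contains a separable closure of $k$, and
each of its elements $u$ with $\nu(u)=0$ is a $p^n$-th power for all $n$.
\end{itemize}
For (V3), apply Hensel's lemma to separable polynomials over $k$ and to
$x^{p^n}-u$.

\subsection{Profinite groups}
Here $M$ denotes any discrete $p$-primary torsion module.

\begin{itemize}
\item[(G1)] A profinite group $G$ has a Sylow pro-$p$ subgroup $T$. It maps
onto every pro-$p$ quotient of $G$, and the restriction $H^d(G,M)\to H^d(T,M)$
is injective \cite[I.1.4 and I.2.4]{S}.
\item[(G2)] If $K$ has transcendence degree $n$ over an algebraically closed
field, then $H^i(Q,M)=0$ for all closed subgroups $Q\subset\Gal(K)$ and all
$i>n$ \cite[II.4.2, Proposition 11, and I.3.3, Proposition 14]{S}.
\end{itemize}

We also recall the cohomology of $Q\cong\bZ_p^s$ with trivial coefficients. Put
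$Q^\vee=\Hom(Q,\bZ_p)$. The cup product gives an isomorphism, natural in $Q$,
\begin{equation}\label{e.torus}
D\otimes_{\bZ_p}{\textstyle\bigwedge^d_{\bZ_p}}Q^\vee
\xrightarrow{\ \sim\ }H^d(Q,D).
\end{equation}
Indeed, $H^*(\bZ_p,\bZ/p^n)$ is free over $\bZ/p^n$, with one generator in
degree $0$ and one in degree $1$. Hence every $\chi\in Q^\vee$ has cup square
zero, and by the K\"unneth formula $H^*(Q,\bZ/p^n)$ is the exterior algebra on
$Q^\vee/p^nQ^\vee$. Passing to the limit gives \eqref{e.torus}.

We regard $c\otimes\chi_1\wedge\dots\wedge\chi_d$ as the alternating form
\begin{equation}\label{e.form}
(\sigma_1,\dots,\sigma_d)\longmapsto\det(\chi_i(\sigma_j))\,c .
\end{equation}
Thus classes in $H^d(Q,D)$ are alternating forms $Q^d\to D$, and pulling back a
class amounts to pulling back the form.

\subsection{Contractions and monomial classes}
Formula \eqref{e.form} likewise turns elements of $D\otimes\bigwedge^d\Gamma$
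into forms on $\Gamma^*=\Hom(\Gamma,\bZ)$. Contraction with $f\in\Gamma^*$ is
then substitution of $f$ for the first argument, so \cite[Definition 6.1]{OR}
reads as follows.

\begin{definition}
Let $\omega\in D\otimes\bigwedge\Gamma$ have homogeneous components $\omega_d$.
Then $A_\omega$ is the subgroup of $D\otimes\Gamma=\Hom(\Gamma^*,D)$ generated
by the maps $\omega_d(f_1,\dots,f_{d-1},-)$, for $d\geqslant1$ and
$f_i\in\Gamma^*$. It is finite, because a power of $p$ kills $\omega$.
\end{definition}

Let $\bZ_p(1)=\varprojlim\mu_{p^n}$, so that
$D(d)=D\otimes_{\bZ_p}\bZ_p(1)^{\otimes d}$. A compatible choice of roots of
$a\in K^*$ gives the Kummer cocycle
\[ \kappa_a\colon\Gal(K)\to\bZ_p(1),\qquad
\kappa_a(\sigma)=\big(\sigma(a^{1/p^n})/a^{1/p^n}\big)_n . \]
For $c\in D$, consider the class
$c\cup\kappa_{a_1}\cup\dots\cup\kappa_{a_d}\in H^d_p(K)$. When $c=1/p^n$, this
is the \emph{symbol} $(a_1,\dots,a_d)_{p^n}$. The class is additive in $c$, and
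multilinear and skew-symmetric in the $a_i$. Since $D=2D$, it vanishes if two
of the $a_i$ coincide. Hence the following definition makes sense.

\begin{definition}[{\cite[Section 4]{OR}}]
For a homomorphism $\pi\colon\Gamma\to F^*$ with $\nu\circ\pi=\id$, define
$s_\pi\colon D\otimes\bigwedge\Gamma\to H_p(F)$ by
\[ s_\pi\Big(\frac1{p^n}\otimes\gamma_1\wedge\dots\wedge\gamma_d\Big)
=(\pi(\gamma_1),\dots,\pi(\gamma_d))_{p^n}. \]
The classes in the image of some $s_\pi$ are called \emph{monomial}.
\end{definition}

\section{The homomorphism \texorpdfstring{$\wedge\nu$}{nu} as a restriction map}

Fix $F\subset F^{\sh}\subset\overline F$, and let
$I=\Gal(F^{\sh})\subset\Gal(F)$ be the inertia group. By (V3), $I$ acts
trivially on $\overline k$. We fix a generator of $\bZ_p(1)$, and use it to
identify $\bZ_p(1)$ with $\bZ_p$ and $D(d)$ with $D$ whenever the acting group
fixes $\overline k$. For $a\in F^*$, the cocycle $\kappa_a$ then restricts to a
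homomorphism $I\to\bZ_p$, which by (V3) depends only on $\nu(a)$. We obtain a
homomorphism
\[ \phi\colon I\to\Hom(\Gamma,\bZ_p)\cong\bZ_p^r,\qquad
\phi(\sigma)(\nu(a))=\kappa_a(\sigma). \]
From now on, $T$ is a Sylow pro-$p$ subgroup of $I$.

\begin{lemma}\label{lem.sylow}
The map $\phi\colon T\to\Hom(\Gamma,\bZ_p)$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose $t_1,\dots,t_r\in F^*$ whose values form a basis of $\Gamma$, and put
\[ N_n=F^{\sh}(t_1^{1/p^n},\dots,t_r^{1/p^n}),\qquad N=\bigcup_n N_n . \]
We have $[N_n:F^{\sh}]\leqslant p^{nr}$ and $\nu N_n\supset p^{-n}\Gamma$, so
equality holds in both by (V2). The kernel of $\phi$ modulo $p^n$ is
$\Gal(N_n)$, of index $p^{nr}$ in $I$. Hence $\phi$ maps $I$ onto
$\Hom(\Gamma,\bZ_p)$, with kernel $\Gal(N)$. By (G1), $T$ also maps onto this
group. For injectivity on $T$, it suffices to show that every finite Galois
extension of $N$ has degree prime to $p$.

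If not, then by Cauchy's theorem some finite extension $E/N$ has a cyclic
extension of degree $p$, and $E^*\neq E^{*p}$ by Kummer theory. But $\nu N$ is
$p$-divisible and $\nu E$ is torsion-free, so multiplication by $p$ on the
finite group $\nu E/\nu N$ is injective, hence surjective. Therefore $\nu E$ is
$p$-divisible, and (V3) gives $E^*=E^{*p}$, a contradiction.
\end{proof}

We identify $T$ with $\Hom(\Gamma,\bZ_p)$ by means of $\phi$. Then
$\Gamma^*\subset T$ and $T^\vee=\bZ_p\otimes\Gamma$. In view of
\eqref{e.torus}, we can \emph{define} $\wedge\nu$ in each degree as the
restriction map
\[ \wedge\nu\colon H^d_p(F)\longrightarrow H^d(T,D)
=D\otimes{\textstyle\bigwedge^d}\Gamma . \]
Since $\kappa_a$ restricts to $\nu(a)\in T^\vee$ and restriction respects cup
products, \eqref{e.symbol} holds. In particular,
\begin{equation}\label{e.section}
\wedge\nu\circ s_\pi=\id .
\end{equation}

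\begin{corollary}\label{cor.monomial}
Over a strictly Henselian field $F$, every class in $H_p(F)$ is monomial.
\end{corollary}

\begin{proof}
Here $I=\Gal(F)$, so $\wedge\nu$ is injective by (G1). A section $\pi$ exists
because $\Gamma$ is free, and \eqref{e.section} gives
$\alpha=s_\pi(\wedge\nu(\alpha))$ for all $\alpha$.
\end{proof}

\begin{remark}
Our $\wedge\nu$ is the map considered in \cite{OR}. Both are unchanged by
passage to $F^{\sh}$, both satisfy \eqref{e.symbol}, and symbols generate
$H_p(F^{\sh})$ by Corollary~\ref{cor.monomial}.
\end{remark}

\section{The lower bound}

\begin{proposition}\label{prop.lower}
Let $\alpha\in H_p(F)$ and $\omega=\wedge\nu(\alpha)$. Suppose that $L/F$ is
finite of degree prime to $p$ and that $\alpha_L$ descends to $K\subset L$.
Then $\trdeg_k K\geqslant\dim_{\bF_p}(A_\omega/pA_\omega)$.
\end{proposition}

\begin{proof}
We may assume that $\trdeg_k K$ is finite. The number of $F$-embeddings
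$L\to\overline F$ divides $[L:F]$, so it is prime to $p$. The pro-$p$ group $T$
therefore fixes one of them, and we use it to regard $L$ as a subfield of
$\overline F$. Then $T\subset\Gal(L)$. Let $Q$ be the image of $T$ under
$\Gal(L)\to\Gal(K)$.

As a quotient of $T$, the group $Q$ is a finitely generated $\bZ_p$-module. It
is a closed subgroup of $\Gal(K\overline k)$, because $T$ fixes $\overline k$.
By (G2) it cannot contain $\bZ/p$, whose cohomology modulo $p$ is nonzero in
every degree. Hence $Q\cong\bZ_p^s$ for some $s$. Now $H^s(Q,D)\neq0$ by
\eqref{e.torus}, so (G2) also gives $s\leqslant\trdeg_k K$.

Write $\alpha_L=\beta_L$ with $\beta\in H_p(K)$. Restricting to $T$, we see
that each form $\omega_d$ is the pull-back of the form $\beta_d|_Q$ along
$T\to Q$. Thus each generator $\omega_d(f_1,\dots,f_{d-1},-)$ of
$A_\omega\subset D\otimes\Gamma=\Hom(T,D)$ factors through $Q$, and
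\[ A_\omega\subset\Hom(Q,D)\cong D^s . \]
Since $A_\omega$ is finite, $A_\omega/pA_\omega$ has the same order as the
kernel of $p$ on $A_\omega$. This order is at most $p^s$.
\end{proof}

\begin{remark}
Fact (G2) is only a convenience. Kummer theory gives the same conclusion about
$Q$, at the price of using the valuation once more. Let $E$ be the fixed field
of $T$ in $\overline F$ and $K'=E\cap\overline K$, so that $Q=\Gal(K')$. The
group $\Hom(Q,D)\cong D\otimes (K')^*$ is divisible, so $Q\cong\bZ_p^s$ for
some $s$, and $(K')^*/(K')^{*p}$ has a basis $a_1,\dots,a_s$. Suppose that
$\sum n_i\nu(a_i)=0$ with $\gcd(n_1,\dots,n_s)=1$. By (V3), $\prod a_i^{n_i}$
is a $p$-th power in $E$, hence in $K'$, which is impossible. So distinct
monomials in the $a_i$ have distinct values. The $a_i$ are therefore
algebraically independent over $k$, and $s\leqslant\trdeg_k K$.
\end{remark}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

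Theorem~\ref{thm.main} is contained in the following statement.

\begin{theorem}[{\cite[Theorem 7.1]{OR}}]
Let $\Char k\neq p$, and let $\nu$ be a valuation on $F\supset k$, trivial on
$k$, with value group $\Gamma\cong\bZ^r$. For $\alpha\in H_p(F)$, put
$\omega=\wedge\nu(\alpha)$ and $m=\dim_{\bF_p}(A_\omega/pA_\omega)$.

\smallskip
(a) We have $\ed_k(\alpha)\geqslant\ed_k(\alpha;p)\geqslant m$.

\smallskip
(b) If $\alpha$ is monomial or $(F,\nu)$ is strictly Henselian, then
$\ed_k(\alpha)=\ed_k(\alpha;p)=m$.
\end{theorem}

\begin{proof}
(a) The first inequality holds by definition, and the second is
Proposition~\ref{prop.lower}.

\smallskip
(b) By Corollary~\ref{cor.monomial}, $\alpha$ is monomial in both cases. By
\eqref{e.section}, $\alpha=s_\pi(\omega)$ for some $\pi$. The group $A_\omega$
has $m\leqslant r$ generators, which we write as
$p^{-n}\otimes u_1,\dots,p^{-n}\otimes u_m$. By the elementary divisor theorem,
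$\Gamma$ has a basis $e_1,\dots,e_r$ such that all the $u_i$ lie in the span of
$e_1,\dots,e_m$. Let $e^1,\dots,e^r$ be the dual basis. Then every element of
$A_\omega$ vanishes at $e^j$ for $j>m$.

For $d\geqslant 1$ and $j_1<\dots<j_d$, the coefficient of
$e_{j_1}\wedge\dots\wedge e_{j_d}$ in $\omega$ is
$\omega_d(e^{j_1},\dots,e^{j_d})$. This is the value at $e^{j_d}$ of an element
of $A_\omega$, so it is zero unless $j_d\leqslant m$. Thus $\omega$ involves
only $e_1,\dots,e_m$, and $\alpha=s_\pi(\omega)$ descends to
$k(\pi(e_1),\dots,\pi(e_m))$. Hence $\ed_k(\alpha)\leqslant m$, and part (a)
finishes the proof.
\end{proof}

\end{document}
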